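# On the statistics of resonances and non-orthogonal eigenfunctions for an arbitrary spectrum of the closed system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain exact statistics of resonances and eigenvector overlaps for an open system with an arbitrary closed spectrum and broken time-reversal invariance. For any number of channels the problem reduces to subsystems with a fixed number of levels. For one channel we find the diagonal and off-diagonal correlators, and the full joint law, in closed form. We solve the case of Poisson levels and show that the Petermann factors of broad resonances measure the level compressibility.

---

Overlaps of left and right eigenvectors have been a standard subject of random matrix theory since the work of Chalker and Mehlig [1]. In open wave systems the diagonal overlaps are the Petermann factors, which set the excess noise of lasing modes. The off-diagonal ones govern correlations between modes and the decay of the norm [2,3].

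Resonances of a system with $M$ open channels are the eigenvalues $z_m=X_m-iY_m$ of

$$\mathcal H=H-iWW^\dagger,\qquad H=\mathrm{diag}(E_1,\dots,E_N),\qquad P(x)=\prod_j(x-E_j).\tag1$$

In this paper the levels $E_1<\dots<E_N$ are arbitrary. We consider two laws for the $N\times M$ matrix $W$.

- *Fixed coupling:* $W=U\Gamma^{1/2}$, where $U$ consists of $M$ columns of a Haar unitary matrix and $\Gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_M)>0$. Averaging over GUE levels then gives exactly the model of Ref. [2].
- *Gaussian coupling* [4]: the entries of $W$ are independent complex Gaussians of variance $\sigma$.

Normalise the eigenvectors by $\langle L_m|R_{m'}\rangle=\delta_{mm'}$ and put $\mathcal O_{mm'}=\langle L_m|L_{m'}\rangle\langle R_{m'}|R_m\rangle$. Omitting the customary factor $1/N$, define

$$\begin{gathered}d(z)=\Big\langle\sum_m\delta(z-z_m)\Big\rangle,\qquad O(z)=\Big\langle\sum_m\mathcal O_{mm}\delta(z-z_m)\Big\rangle,\\ O(z_1,z_2)=\Big\langle\sum_{m\ne m'}\mathcal O_{mm'}\delta(z_1-z_m)\delta(z_2-z_{m'})\Big\rangle,\end{gathered}\tag2$$

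with $z=X-iY$ and $Y>0$. Identities between such densities hold almost everywhere. The matrices $\rho_m=W^\dagger|R_m\rangle\langle L_m|W$ are proportional to the residues of the scattering matrix. Taking matrix elements of $\mathcal H-\mathcal H^\dagger=-2iWW^\dagger$ gives the relation of Ref. [2],

$$\mathcal O_{mm'}=-\frac{4\,\mathrm{Tr}\,\rho_m\rho_{m'}^\dagger}{(z_m-\bar z_{m'})^2}.\tag3$$

Hence the joint intensity $I_k(z_1,\rho_1;\dots;z_k,\rho_k)$ of $k$ distinct resonances and their residues contains the full statistics of a $k\times k$ block of overlaps.

Fyodorov and Mehlig [2] computed both correlators for GUE levels and $M=1$. The diagonal one had been obtained for any $M$ by a heuristic continuation [5]. Fyodorov and Osman [6] later found the distribution of $\mathcal O_{mm}$ for $M=1$ in the GUE and the GOE, and Dubach [7] treated truncated Haar matrices; see Ref. [3] for a recent review. All these results rely on a Gaussian or circular ensemble for the closed system. For Poisson or equidistant levels, the results known to us are asymptotic in the coupling, or numerical [8].

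Here we remove the assumption on the closed system. For a set $S$ of $n$ level indices and distinct points $z_1,\dots,z_k$, write

$$A_S(x)=\prod_{j\in S}(x-E_j),\qquad \mathcal V_S=\prod_{j<l\in S}(E_l-E_j),\qquad Z_\nu(x)=\prod_{a=1}^k[(x-z_a)(x-\bar z_a)]^\nu.\tag4$$

A superscript $S$ on an intensity or correlator refers to the $n\times n$ system $H_S-iW_SW_S^\dagger$, built from the levels and the rows of $W$ in $S$.

Our first result holds for every spectrum, every $M$ and $k$, and both couplings. If $N\ge n=4kM$, then, as measures,

$$\boxed{\;I_k=\sum_{|S|=n}C_S\,I_k^S,\qquad C_S=\prod_{l\notin S}\frac{Z_{2M}(E_l)}{A_S(E_l)}.\;}\tag5$$

The weights $C_S$ have both signs and sum to one. For $N\ge n+M$ the mean overlaps are locally finite, and

$$O(z)=\sum_{|S|=4M}C_S\,O^S(z),\qquad O(z_1,z_2)=\sum_{|S|=8M}C_S\,O^S(z_1,z_2).\tag6$$

Each term is an integral of dimension independent of $N$. Indeed $W_S$ is either Gaussian or equal to $U_S\Gamma^{1/2}$, where $U_S$ has density proportional to $\det(1-U_S^\dagger U_S)^{N-n-M}$.

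Our second result evaluates everything for $M=1$. Define

$$\psi_r(T)=\frac{(N-1)!}{(N-r-1)!}\frac{(\gamma-T)_+^{N-r-1}}{\gamma^{N-1}}\ \ \text{(fixed)},\qquad \psi_r(T)=\sigma^{-r}e^{-T/\sigma}\ \ \text{(Gaussian)},\tag7$$

and assume $N\ge n+2$ whenever sets of size $n$ occur. The diagonal correlator is a sum over pairs of levels on opposite sides of $X$:

$$\boxed{\;O(z)=\frac{|P(z)|^2}{Y^3}\sum_{E_j<X<E_l}\frac{E_j-E_l}{P'(E_j)P'(E_l)}\;\psi_2\!\left(Y+\frac{(X-E_j)(E_l-X)}{Y}\right).\;}\tag8$$

For the other correlators take $k=1$ or $2$ and $|S|=n=2k$, and put

$$\begin{gathered}\alpha_a=\frac{A_S(z_a)}{Z_1'(z_a)},\qquad w_j^S=-\frac{2Z_1(E_j)}{A_S'(E_j)}\,\mathrm{Im}\sum_a\frac{\alpha_a}{E_j-z_a}\ \ (j\in S),\qquad T_S=\sum_{j\in S}w_j^S,\\ \tau_a=-i-2i\sum_b\frac{\bar\alpha_b}{z_a-\bar z_b},\qquad s_a=\sum_{l\notin S}\frac1{z_a-E_l},\qquad s_{ab}=\sum_{l\notin S}\frac1{(\bar z_a-E_l)(z_b-E_l)},\\ \mathcal B_{ab}=\bar\tau_a\tau_b\,\psi_n(T_S)+(\bar\tau_as_b+\bar s_a\tau_b)\,\psi_{n-1}(T_S)+(\bar s_as_b+s_{ab})\,\psi_{n-2}(T_S).\end{gathered}\tag9$$

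A prime on a sum restricts it to sets $S$ for which all $w_j^S$ are positive. Then

$$d(z)=-4Y|P(z)|^2{\sum_{|S|=2}}'\frac{\mathcal V_S\,\mathcal B_{11}}{|A_S(z)|^2\prod_{j\in S}P'(E_j)},\tag{10}$$

$$\boxed{\;O(z_1,z_2)=-\frac{16(\bar z_1-z_2)}{(z_1-\bar z_2)^3}\,|P(z_1)P(z_2)|^2{\sum_{|S|=4}}'\frac{\mathcal V_S\,\mathcal B_{12}}{A_S(\bar z_1)A_S(z_2)\prod_{j\in S}P'(E_j)}.\;}\tag{11}$$

For fixed coupling, the GUE averages of Eqs. (8) and (11) are the correlators of Ref. [2] at finite $N$.

The full joint law is explicit too. For any $k$ and $|S|=4k$, let $w_j^S$ now be the unique real solution of the linear equations

$$\sum_{j\in S} \frac{w_j}{z_a-E_j}=i,\qquad \sum_{j\in S} \frac{w_j}{(z_a-E_j)^2}=-\frac1{\rho_a},\qquad a=1,\dots,k,$$

and let $T_S$ be its sum. Then

$$I_k=\prod_a\frac{|P(z_a)|^4}{4Y_a^4|\rho_a|^6}\prod_{a<b}\frac{1}{|(z_a-z_b)(z_a-\bar z_b)|^{8}}\;{\sum_{|S|=4k}}'\;\frac{\mathcal V_S\,\psi_{4k}(T_S)}{\prod_{j\in S}P'(E_j)}.\tag{12}$$

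Our third result is the Poisson counterpart of the formulas of Ref. [2]. Take $M=1$, Gaussian coupling with $\kappa=\pi\sigma$, and independent levels uniform on $[-N/2,N/2]$. Average over the levels as well, and let $N\to\infty$. Then

$$\begin{gathered}O(z)=\int d\mu(t),\qquad d(z)=\int R(t)\,d\mu(t),\\ d\mu(t)=\frac{2\pi}{\kappa^2\sqrt Y}\,\frac{t\,e^{\pi Y(t^2-1)(1/\kappa-1/t)}}{\sqrt{1/\kappa+1/t}}\,\frac{dt}{2\pi i},\\ R(t)=\frac{\kappa^2}{4t^6}\Big[(t^2-1)^2+2(t^2+1)\eta+3\eta^2+\frac{t(t^2+3+3\eta)}{\pi Y}\Big].\end{gathered}\tag{13}$$

Here $\eta=-[2\pi Y(1/\kappa+1/t)]^{-1}$, and $t$ runs upwards along any vertical line with $\mathrm{Re}\,t>0$. Rescaling $t$ by $Y^{-1/2}$ and expanding gives

$$O(z)\simeq d(z)\simeq\frac{3\pi}{8}\sqrt{\kappa/Y}\qquad(Y\to0),$$

whereas both stay finite for the GUE.

For the off-diagonal correlator put $\ell(x)=\sum_a\mathrm{Re}[\bar q_a/(z_a-x)]$ and $u(x)=1/(1+i\sigma\ell(x))$. Then

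$$\begin{gathered}O(z_1,z_2)=\frac{-4}{(z_1-\bar z_2)^2}\int\frac{d^2q_1d^2q_2}{(2\pi)^4}\,e^{i\,\mathrm{Im}(q_1+q_2)+\int(u-1)dx}\,\big[m(\bar z_1)m(z_2)+m_{12}\big],\\ m(\zeta)=\sigma\int\frac{u^2\,dx}{(\zeta-x)^2},\qquad m_{ab}=2\sigma^2\int\frac{u^3\,dx}{(\bar z_a-x)^2(z_b-x)^2},\end{gathered}\tag{14}$$

where $\int(u-1)dx$ is taken symmetrically at infinity.

Our last result concerns resonances much broader than the level spacing $\Delta$, for any $M$. We keep $z$ fixed, let $\Delta\to0$, and take perfect Gaussian coupling, $\sigma=\Delta/\pi$. Let $g$ be the centred circular Gaussian analytic function with $\langle g(z)\overline{g(z')}\rangle=2i/(\bar z'-z)$. Consider random finite spectra such that

$$\xi(z)=\sigma^{-1/2}\Big(\sigma\sum_j\frac1{z-E_j}-i\Big)\;\longrightarrow\;\sqrt\chi\,g(z)\tag{15}$$

in law, with $\langle|\xi(z)|^3\rangle$ locally bounded uniformly in $\Delta$. The constant $\chi$ is the level compressibility, equal to $1$ for independent levels and to $0$ for rigid spectra. We average over the spectra with $|\xi|\le\Delta^{-1/4}$ on a fixed closed disc in the lower half-plane. The probability of this event tends to one. Then

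$$d(z)\to\frac M{4\pi Y^2},\qquad \Delta\,O(z)\to\frac1Y\Big[M-\chi+\frac{\chi^{M+1}}{(1+\chi)^M}\Big],\tag{16}$$

and, for $M=1$,

$$\Delta\,O(z_1,z_2)\to\frac{-2i}{\pi(1+\chi)(z_1-\bar z_2)(\bar z_1-z_2)^2}.\tag{17}$$

So the density of broad resonances does not depend on the level statistics, while their overlaps do. For Poisson levels the mean Petermann factor $O/d$ is $1-(1-2^{-M})/M$ times its value for a rigid spectrum. For $M=1$, Eq. (16) matches the large-$Y$ form of Ref. [2] at $\chi=0$. At $\chi=1$ it matches the saddle point $t=1$ of Eq. (13) with $\kappa=1$.

We now give the derivations. They use the function

$$D(z)=1+iK(z),\qquad K(z)=W^\dagger(z-H)^{-1}W,\qquad f(z)=\det D(z)=\frac{\det(z-\mathcal H)}{P(z)}.$$

Since $W^\dagger(z-\mathcal H)^{-1}W=i(D^{-1}-1)$, we have

$$\rho_m=\frac{i\,\mathrm{adj}\,D(z_m)}{f'(z_m)},\qquad \mathcal O_{mm}|f'(z_m)|^2=\frac{\|\mathrm{adj}\,D(z_m)\|^2}{Y_m^2},\tag{18}$$

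with the Hilbert–Schmidt norm. The resonances are almost surely non-real, because no row of $W$ vanishes. They are almost surely simple, because the discriminant is real-analytic in $W$ and is nonzero when the columns of $W$ lie along distinct coordinate axes. The same is true for the subsystems.

We count resonances by the Kac–Rice method, which was applied to non-Hermitian matrices in Ref. [9]. Let $\varphi$ be a continuous function of the $z_a$, $D(z_a)$ and $D'(z_a)$, compactly supported where the $z_a$ are distinct and $f'(z_a)\neq0$. Let $\delta_\epsilon$ be the normalised indicator of the disc of radius $\epsilon$. Then

$$\Big\langle\sum_{m_1,\dots,m_k}\varphi\Big\rangle=\lim_{\epsilon\to0}\int\prod_ad^2z_a\,\Big\langle\varphi\prod_a\delta_\epsilon(f(z_a))\,|f'(z_a)|^2\Big\rangle.\tag{19}$$

Indeed, for each $W$ the integral is an average, over $|v_a|<\epsilon$, of the sum of $\varphi$ over the solutions of $f(z_a)=v_a$. There are at most $N^k$ of these, so dominated convergence applies.

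The derivation of Eq. (5) starts from an interpolation identity of Chung–Yao type [10]. For every monic polynomial $A$ of degree $n$,

$$\sum_{|S|=n}\ \prod_{l\notin S}\frac{A(E_l)}{A_S(E_l)}=1.\tag{20}$$

To see this, regard each product as a polynomial of degree $N-n$ in the $n$ free coefficients of $A$. It equals $1$ at $A=A_S$ and $0$ at every other $A_{S'}$. The space of polynomials of degree at most $N-n$ has dimension $\binom Nn$, so these products form a Lagrange basis. Equation (20) is the expansion of the constant. Taking $A=Z_{2M}$ gives $\sum_SC_S=1$.

Let $G$ be a standard complex Gaussian $N\times M$ matrix. We can realise $W$ as $G(G^\dagger G)^{-1/2}\Gamma^{1/2}$ or as $\sqrt\sigma\,G$. Consider the collection

$$\mathcal J=\big(G^\dagger G,\ G^\dagger(z_a-H)^{-\nu}G\big)_{a\le k,\ \nu=1,2}.$$

Define $\mathcal J_S$ by restricting the resolvents to $S$ while keeping the whole of $G^\dagger G$. The matrices $D(z_a)$, $D'(z_a)$ are a function of $\mathcal J$, and those of the subsystem are the same function of $\mathcal J_S$.

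The characteristic function of $\mathcal J$ is $\prod_l\det(1+iQ(E_l))^{-1}$, where

$$Q(x)=B_0+\sum_{a,\nu}\Big[\frac{B_{a\nu}}{(z_a-x)^\nu}+\frac{B_{a\nu}^\dagger}{(\bar z_a-x)^\nu}\Big],\qquad B_0=B_0^\dagger.\tag{21}$$

For $\mathcal J_S$, the factors with $l\notin S$ are replaced by $\det(1+iB_0)^{-1}$. Now

$$\det(1+iQ(x))=\det(1+iB_0)\,\frac{A(x)}{Z_{2M}(x)},$$

where $A$ is monic of degree $4kM$ and has no real zeros. Multiplying Eq. (20) by $\prod_lZ_{2M}(E_l)/A(E_l)$ gives

$$\prod_l\frac{Z_{2M}(E_l)}{A(E_l)}=\sum_SC_S\prod_{j\in S}\frac{Z_{2M}(E_j)}{A(E_j)}.$$

Thus $\mathrm{law}(\mathcal J)=\sum_SC_S\,\mathrm{law}(\mathcal J_S)$. Insert this in Eq. (19). The weight $C_S$ is a polynomial in the $z_a$ and $\bar z_a$, so $C_S\varphi$ is again an admissible test function. This proves Eq. (5).

For Eq. (6) we need $O^S(z)$ to be locally bounded. The coarea formula for the equation $D(z)v=0$, with unknowns $z$ and $v\in\mathbb{CP}^{M-1}$, has Jacobian $|f'|^2$. By Eq. (18),

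$$O^S(z)\propto Y^{-2}\int dv\,\big\langle\delta(D(z)v)\,\|\mathrm{adj}\,D\|^2\big\rangle.$$

For $N\ge n+M$ the density of $W_S$ is bounded by a multiple of an isotropic Gaussian density, so it suffices to take $v=e_1$. Let $W_1$ be the first column of $W_S$. The equations $D_{c1}=0$ with $c\ge2$ are linear in the other columns. Each has Jacobian $\|(z-H_S)^{-1}W_1\|^2$, which equals $1/Y$ when $D_{11}=0$. The equation $D_{11}=0$ is linear in any two of the $|W_{j1}|^2$, with a Jacobian locally bounded away from zero; see Eq. (23) below. Hence $O^S$ is locally bounded. Since $2|\mathcal O_{mm'}|\le\mathcal O_{mm}+\mathcal O_{m'm'}$, we may integrate Eq. (5) against Eq. (3), which gives Eq. (6).

We turn to $M=1$. Here $K(z)=\sum_jw_j/(z-E_j)$ with $w_j=|W_j|^2$. Resonances solve $K(z)=i$, and $\rho=1/K'(z)$. The $w_j$ are independent exponentials of mean $\sigma$, or uniform on the simplex $\sum w_j=\gamma$. Averages of this kind are multivariate splines, as is known from the theory of numerical shadows [11].

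The conditions $K(z_a)=i$ are linear in $w$. Use them to exchange $2k$ of the weights for $z_1,\dots,z_k$. The area formula then gives, for every nonnegative or integrable $F$,

$$\Big\langle\sum_{m_1,\dots,m_k}F\Big\rangle=\int\prod_ad^2z_a\,\Big\langle F\prod_a\delta(K(z_a)-i)\,|K'(z_a)|^2\Big\rangle.$$

With Eq. (3) this yields

$$\begin{gathered}O(z)=Y^{-2}\langle\delta(K(z)-i)\rangle,\qquad d(z)=\langle\delta(K(z)-i)|K'(z)|^2\rangle,\\ O(z_1,z_2)=\frac{-4}{(z_1-\bar z_2)^2}\Big\langle\delta(K(z_1)-i)\,\delta(K(z_2)-i)\,\overline{K'(z_1)}K'(z_2)\Big\rangle.\end{gathered}\tag{22}$$

These are integrals over the polytope $\Pi=\{w\ge0:K(z_a)=i,\ a\le k\}$. It is bounded because $\mathrm{Im}\,K(z_1)=1$. By Cauchy's determinant, the real Jacobian of $(w_j)_{j\in S}\mapsto(K(z_a))_a$ for $|S|=n=2k$ is

$$J_S=\mathcal V_S\,\frac{\prod_aY_a\prod_{a<b}|z_a-z_b|^2|z_a-\bar z_b|^2}{\prod_{j\in S}Z_1(E_j)}\ne0.\tag{23}$$

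The solution supported on $S$ has $K=K_S=B/A_S$. Here $B$ is the real polynomial of degree less than $n$ with $B(z_a)=iA_S(z_a)$. Lagrange interpolation gives

$$\frac{B(x)}{Z_1(x)}=\sum_a\Big[\frac{i\alpha_a}{x-z_a}-\frac{i\bar\alpha_a}{x-\bar z_a}\Big],\qquad \frac{B(x)-iA_S(x)}{Z_1(x)}=-i-2i\sum_b\frac{\bar\alpha_b}{x-\bar z_b}.$$

The first identity gives the weights $w_j^S$ of Eq. (9), with $T_S=-2\,\mathrm{Im}\sum_a\alpha_a$. The second, at $x=z_a$, gives $K_S'(z_a)=\tau_a/\alpha_a$.

Each $w^S_j$ is a nonzero rational function of the $X_a$ and $Y_a$, since positive values are attained at the resonances of an $n$-level system. Outside a null set, therefore, $\Pi$ is a simple polytope, and its vertices are the sets $S$ with $w^S>0$.

Near such a vertex the $w_l$ with $l\notin S$ are coordinates on $\Pi$. Comparing poles and zeros shows that

$$K(x)=K_S(x)+\frac{Z_1(x)}{A_S(x)}\sum_{l\notin S}\frac{A_S(E_l)}{Z_1(E_l)}\,\frac{w_l}{x-E_l}.\tag{24}$$

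Brion's formula [12] states that, for a linear function $c$ that is non-constant on every edge,

$$\int_{w\ge0}dw\,e^{-c(w)}\prod_a\delta(K(z_a)-i)={\sum_S}'\frac{e^{-c(w^S)}}{J_S\prod_{l\notin S}\partial_lc}.$$

Here $\partial_l$ is the derivative along the edge on which $w_l$ grows. Take $c=\lambda\sum_jw_j+\epsilon\,\overline{K'(z_a)}+\epsilon'K'(z_b)$. Equation (24) gives

$$\partial_lc=\frac{A_S(E_l)}{Z_1(E_l)}\Big[\lambda+\frac{\epsilon}{\bar\alpha_a(\bar z_a-E_l)}+\frac{\epsilon'}{\alpha_b(z_b-E_l)}\Big].$$

At $\epsilon=\epsilon'=0$ the vertex $S$ contributes $\Omega_S\lambda^{n-N}e^{-\lambda T_S}$, where

$$\Omega_S=\frac1{J_S}\prod_{l\notin S}\frac{Z_1(E_l)}{A_S(E_l)}=\frac{(-1)^k\,\mathcal V_S\prod_a|P(z_a)|^2}{\prod_aY_a\prod_{a<b}|z_a-z_b|^2|z_a-\bar z_b|^2\prod_{j\in S}P'(E_j)}.$$

Applying $\partial_\epsilon\partial_{\epsilon'}$ at zero multiplies this contribution by

$$\frac1{\bar\alpha_a\alpha_b}\Big[\Big(\bar\tau_a+\frac{\bar s_a}\lambda\Big)\Big(\tau_b+\frac{s_b}\lambda\Big)+\frac{s_{ab}}{\lambda^2}\Big].$$

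For Gaussian coupling we multiply by $\lambda^N$ and put $\lambda=1/\sigma$. For fixed coupling we invert the Laplace transform in $\gamma=\sum w_j$ and multiply by $(N-1)!/\gamma^{N-1}$. Both sides are continuous in $\gamma$ when $N\ge n+2$, so the inversion holds at every $\gamma$. In either case $\lambda^{r-N}e^{-\lambda T}$ becomes $\psi_r(T)$.

The averages in Eq. (22) are therefore $\sum'\Omega_S\psi_n(T_S)$ without the derivative factors, and $\sum'\Omega_S\mathcal B_{ab}/(\bar\alpha_a\alpha_b)$ with them.

For $k=1$ and $S=\{j,l\}$ we have $\alpha=iA_S(z)/2Y$ and $T_S=-\mathrm{Re}\,A_S(z)/Y$. The real and imaginary parts of $K_S(z)=i$ show that $w^S>0$ exactly when $E_j<X<E_l$. This gives Eqs. (8) and (10). For $k=2$, Eq. (11) follows from

$$\overline{Z_1'(z_1)}\,Z_1'(z_2)=4Y_1Y_2|z_1-z_2|^2(\bar z_1-z_2)^2.$$

For Eq. (12) we also fix $K'(z_a)=1/\rho_a$ and repeat the argument with $n=4k$ and $\epsilon=\epsilon'=0$. Equation (24) holds with $Z_2$ in place of $Z_1$, and the confluent Cauchy determinant gives

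$$J_S=\mathcal V_S\,\frac{\prod_a4Y_a^4\prod_{a<b}|z_a-z_b|^8|z_a-\bar z_b|^8}{\prod_{j\in S}Z_2(E_j)}.$$

The factor $|\rho_a|^{-6}$ comes from $|K'|^2d^2K'=|\rho|^{-6}d^2\rho$.

The two limits require Eq. (22) pointwise, together with its multichannel form. Suppose that the $D(z_a)$, $D'(z_a)$ have a joint density that is continuous in all its arguments, including the $z_a$. Then the limit in Eq. (19) can be taken under the integral. This gives Eq. (22) for $M=1$. For general $M$ the gradient of $\det D$ has norm $\|\mathrm{adj}\,D\|$, and Eq. (18) gives

$$O(z)=\frac1{Y^2}\int_{\det D=0}p_z(D)\,d\Sigma,\qquad d(z)=\int_{\det D=0}p_z(D)\,\frac{\langle|f'|^2\mid D\rangle}{\|\mathrm{adj}\,D\|^2}\,d\Sigma.\tag{25}$$

Here $p_z$ is the density of $D(z)$ and $d\Sigma$ is surface measure.

For Poisson levels we use the Fourier transform in $K$, as Ref. [6] does for the GUE. The characteristic function of the $K(z_a)$ is $\phi^N$, where $\phi=N^{-1}\int_{-N/2}^{N/2}u\,dx$. Inserting $\overline{K'(z_a)}K'(z_b)$ replaces it by

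$$m_{ab}\,\phi^{N-1}+(1-1/N)\,m(\bar z_a)m(z_b)\,\phi^{N-2},$$

with the integrals in Eq. (14) cut off at $\pm N/2$. These integrals are uniformly bounded because $|u|\le1$. Also $\phi^N\to\exp\int(u-1)dx$.

To dominate the Fourier integrals, let $\ell$ include the variables conjugate to the $K'(z_a)$ as well. Then $\ell=p/Z_2$, where $p$ is a polynomial of degree less than $r=4k$ whose coefficient vector has norm comparable to $|q|$. Put $\Lambda=\min(|q|^{1/4r},N/2)$. By the Remez inequality, $|p|\ge|q|^{1/2}$ on all but a fraction $O(|q|^{-1/2r})$ of $[-\Lambda,\Lambda]$. At these points $|\ell|\ge c|q|^{1/4}$.

For large $|q|$ it follows that $|\phi|^{N-2}\le e^{-c\Lambda}$ if $\Lambda<N/2$, and $|\phi|=O(|q|^{-1/2r})$ otherwise. Thus $|\phi|^{N-2}\le C(1+|q|)^{-r-1}$ for all large $N$, locally uniformly in the distinct $z_a$. This gives the continuous density required above. The weighted densities in Eq. (22) are continuous too, since $|K'|\le\mathrm{Im}\,K/Y$. Fourier inversion and dominated convergence prove Eq. (14) and its one-point analogues.

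For one point we may set $z=-iY$. Put $b=i\sigma\,\mathrm{Re}\,q/2Y$ and $t^2=1-b^2+i\sigma\,\mathrm{Im}\,q/Y$, with $\mathrm{Re}\,t>0$. Then

$$u(Yx)=\frac{x^2+1}{(x-b)^2+t^2},$$

and elementary integrations give

$$\begin{gathered}i\,\mathrm{Im}\,q+\int(u-1)dx=\pi Y\Big[(t^2-1)\Big(\frac1\kappa-\frac1t\Big)+b^2\Big(\frac1\kappa+\frac1t\Big)\Big],\\ m(\bar z)m(z)=\frac{\kappa^2[(t^2+b^2-1)^2+4b^2]}{4Y^2t^6},\qquad m_{11}=\frac{\kappa^2(t^2+3+3b^2)}{4\pi Y^3t^5}.\end{gathered}$$

The measure $d^2q/(2\pi)^2$ becomes $(4Y^2/\sigma^2)\,t\,dt\,db/(2\pi i)^2$. At fixed $b$, the variable $t$ runs along the hyperbola $\mathrm{Re}\,t^2=1+|b|^2$. The integrand is analytic for $\mathrm{Re}\,t>0$ and decays at infinity between this hyperbola and any vertical line there, so we move the contour to such a line. The $b$ integral is then Gaussian, with $\langle b^2\rangle=\eta$ and $\langle b^4\rangle=3\eta^2$. Performing it gives Eq. (13).

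It remains to derive Eqs. (16) and (17). The Gaussian analytic functions that appear are those of Ref. [13]; related limits of truncated circular ensembles were obtained in Ref. [14].

Write $s(z)=\sigma\sum_j(z-E_j)^{-1}$. On the retained spectra $s\to i$ on a disc. Since $\mathrm{Im}\,s>0$, normality gives $s\to i$ locally uniformly in the half-plane. In particular $\sigma\sum_j\delta_{E_j}\to dx/\pi$ vaguely, and $\sigma\sum_j(1+E_j^2)^{-1}$ stays bounded. We have

$$D(z)=i\sqrt\sigma\,[F(z)+\xi(z)],\qquad F(z)=\sigma^{-1/2}[K(z)-s(z)],$$

where scalars stand for multiples of the identity.

Given the levels, the $F(z_a)$, $F'(z_a)$ have characteristic function

$$\Phi(B)=\prod_l\frac{e^{i\sqrt\sigma\,\mathrm{Tr}\,Q(E_l)}}{\det(1+i\sqrt\sigma\,Q(E_l))},$$

with $Q$ as in Eq. (21) and $B_0=0$. The covariances are divided differences of $s$. Expanding $\log\Phi$ to second order therefore shows that the limit is the characteristic function of a matrix $\mathsf G(z)$ whose entries are independent copies of $g$.

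Two estimates upgrade this convergence.

1. We have $\|(1+i\sqrt\sigma Q)^{-1}\|\le1$ and $\|Q(x)\|\le C|B|/(1+|x|)$. So the first derivatives of $\log\Phi$ are $O(|B|)$, and the higher ones are bounded.
2. By the Remez inequality, at least $c/\sigma$ levels in $[-1,1]$ have $\|Q(E_l)\|\ge c|B|$. So $|\Phi|\le(1+c\sigma|B|^2)^{-c/\sigma}$.

Hence $\Phi$, and with it the joint density, converges in every Schwartz seminorm, uniformly over the retained spectra.

The hypersurface $\det D=0$ is algebraic, so its area in unit balls is uniformly bounded. After rescaling by $\sqrt\sigma$, the integrals in Eqs. (22) and (25) therefore converge, and they are bounded by $C(1+\sum_a|\xi'(z_a)|^2)$. Our moment assumption and Cauchy's estimate make this bound uniformly integrable. The limits of $d$, $\sigma O(z)$ and $\sigma O(z_1,z_2)$ are thus given by the same formulas, evaluated for $\mathsf G+\sqrt\chi\,g$.

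At one point, $\sqrt Y(\mathsf G+\sqrt\chi\,g)$ is an $M\times M$ Ginibre matrix shifted by a complex Gaussian scalar $\zeta$ of variance $\chi$. For the shifted Ginibre matrix, $\int p\,d\Sigma$ is the Ginibre diagonal correlator $O_{\rm Gin}$ at $-\zeta$. The same integral weighted by $|\mathrm{Tr\,adj}\,D|^2/\|\mathrm{adj}\,D\|^2$ is the Ginibre density $d_{\rm Gin}$. These are [1,15]

$$O_{\rm Gin}=\frac{e^{-|\zeta|^2}}\pi\sum_{j=0}^{M-1}(M-j)\frac{|\zeta|^{2j}}{j!},\qquad d_{\rm Gin}=\frac{e^{-|\zeta|^2}}\pi\sum_{j=0}^{M-1}\frac{|\zeta|^{2j}}{j!}.$$

With $\theta=\chi/(1+\chi)$, their averages over $\zeta$ are

$$\langle O_{\rm Gin}\rangle=\frac{M-\chi(1-\theta^M)}{\pi},\qquad \langle d_{\rm Gin}\rangle=\frac{1-\theta^M}{\pi}.$$

Then $\sigma O(z)\to\langle O_{\rm Gin}\rangle/Y$, which is the second limit in Eq. (16).

Next, $g'(z)$ is a multiple of $g(z)$ plus an independent Gaussian of variance $1/4Y^3$. The first part drops out of $f'=\mathrm{Tr}(\mathrm{adj}\,D\cdot D')$ when $\det D=0$. Hence

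$$d(z)\to\frac{\langle O_{\rm Gin}\rangle+\chi\langle d_{\rm Gin}\rangle}{4Y^2}=\frac{M}{4\pi Y^2}.$$

For $M=1$ the limiting function has the law of $\sqrt{1+\chi}\,g$. The density of its values at $z_1,z_2$, evaluated at zero, is

$$\frac{Y_1Y_2|z_1-\bar z_2|^2}{\pi^2(1+\chi)^2|z_1-z_2|^2}.$$

Conditioning on these two zeros multiplies the function, in law, by $\prod_a(z-z_a)/(z-\bar z_a)$ [13]. The conditional mean of its conjugate derivative at $z_1$ times its derivative at $z_2$ is therefore

$$\frac{i(1+\chi)|z_1-z_2|^2}{2Y_1Y_2(\bar z_1-z_2)^3}.$$

Substituting the product of these two expressions in Eq. (22) gives Eq. (17).

To summarise, both eigenvector correlators of single-channel scattering, and the joint law of any block of overlaps, have closed forms for every spectrum of the closed system. For several channels, Eq. (5) reduces these statistics exactly to integrals of fixed dimension, which we have not evaluated in closed form. The time-reversal invariant analogue of Eq. (5) also remains open: there the determinants enter with the power $-1/2$, and Eq. (20) no longer applies.
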